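# Stably free modules over polynomial rings with a one-dimensional base

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that stably free modules over $R[X_1,\dots,X_n]$ are free whenever $R$ has Krull dimension at most one. We disprove this with an integrally closed local domain $R$ and $n=3$. The ring is built from the Coquand–Lombardi description of Krull dimension by algebraic identities. We also give a one-variable example over a two-dimensional Noetherian local domain. Finally, we give one-variable examples over local domains of every characteristic $p>0$, in every rank $r\ge p$.

## 1. Introduction

Rings are commutative and projective modules are finitely generated. A unimodular row is *completable* if it is the first row of an invertible matrix. Equivalently, its kernel, which is stably free, is free.

### Previous results

Let $R$ have Krull dimension $d$. If $R$ is Noetherian, then over $R[X_1,\dots,X_n]$:

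- **(F)** every stably free module of rank $>d$ is free (Suslin [S2]; see [La]);
- **(S)** every projective module of rank $>d$ has a free summand of rank one (Bhatwadekar–Roy; see [BLR]).

For arbitrary $R$, both statements hold when $n=0$ (Heitmann [He]) and when $d=0$ (Brewer–Costa [BC]). Yengui proved (F) for $n=1$, first for $d\le1$ [Y1] and then for all $d$ [Y2]. Statement (F) also holds if $\dim R[X_1,\dots,X_n]=d+n$ [Ke]. Keshari [Ke] and Gupta [Gu] ask whether the Noetherian results extend to all rings, and prove further cases. The basic open case is the following conjecture, which grew out of Yengui's work and is recorded in [LQ, Chapter XVI].

> **Conjecture.** If $\dim R\le1$, then every stably free module over $R[X_1,\dots,X_n]$ is free.

Without a bound on the dimension, the Hermite ring conjecture [La] asserted that stably free $R[T]$-modules are free for every local ring $R$. Schäppi [Sc] disproved it using symplectic $K$-theory and Witt rings. By Yengui's theorem, no such one-variable example has a one-dimensional base.

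Suslin [S1] asked whether unimodular rows of length $r+1$ over $R[T]$ are completable when $R$ is local and $r!$ is invertible. This holds for Noetherian $R$ of dimension $r$ (Murthy for $r=2$, Rao [Ra] in general).

### New results

**Theorem A.** *There is a countable, integrally closed local domain $R$ of Krull dimension one and characteristic two such that:*

1. *there is a non-free module $P$ over $R[T,U,V]$ with $P\oplus R[T,U,V]\cong R[T,U,V]^3$;*
2. *there is a projective $R[T,U]$-module of rank two with no free summand of rank one.*

Thus the Conjecture is false, and neither (F) nor (S) extends to arbitrary rings. Both fail in the smallest possible dimension.

**Theorem B.** *Let $k=\mathbb F_2(U,V)$, and let $R_2$ be the local ring at the origin of*
$$k[u,y,z]/(z^2+u^2yz+y^3).$$
*Then $R_2[T]$ has a non-free stably free module of rank two.*

Here $\dim R_2=2$, which is the least possible for one variable by [Y1].

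**Theorem C.** *Let $k$ be a field, let $r\ge2$, and put*
$$A=k[q,x_1,\dots,x_r,w_1,\dots,w_r]\Big/\Big(q^2-\sum_i x_iw_i\Big),\qquad \mathfrak m=(q,x,w).$$
*The row $(1+q,x_1,\dots,x_r)$ is completable over $A$ if and only if $r!\ne0$ in $k$. If $r!=0$ in $k$, the unimodular row $(1+qT,x_1,\dots,x_r)$ is not completable over $A_{\mathfrak m}[T]$.*

So every prime dividing $r!$ must be inverted in Suslin's question. To my knowledge, no counterexample to the Hermite ring conjecture was previously known over a two-dimensional local ring, in odd characteristic, or in rank greater than two.

### Method

Coquand and Lombardi [CL] characterise Krull dimension by identities. In particular, $\dim R\le1$ if and only if, for all $x_1,x_2\in R$, there are $a_1,a_2\in R$ and $m_1,m_2\ge0$ with
$$x_1^{m_1}\bigl(x_2^{m_2}(1+a_2x_2)+a_1x_1\bigr)=0. \tag{1}$$
We use this as a recipe for constructing rings. The exponents in (1) may be arbitrarily large, so the witnesses $-x_2^{m_2}/x_1$ may be made very small. In §4 we enlarge a polynomial ring by enough small fractions to force dimension one, while preserving one congruence modulo $u^2$. Sections 2 and 3 show that this congruence obstructs freeness.

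The obstruction is an elementary form of a Witt-ring invariant. It is related to Kato's description of Witt rings in characteristic two [Ka] and to Sturm sequences [BL]. The use of Witt rings against the Hermite ring conjecture is due to Schäppi [Sc].

Theorem C is proved independently in §5. Its proof is a relative version of the factorial obstructions of Swan–Towber [ST] and Suslin.

## 2. An invariant of $\mathrm{SL}_2$ in characteristic two

Let $L$ be a field of characteristic two and put $F=L(U,V)$. The monomials $T^iU^jV^l$ with $0\le i,j,l\le1$ form a basis of $F(T)$ over $E=L(T^2,U^2,V^2)$. Let
$$\pi:F(T)\to E$$
be the coefficient of $1$ in this basis. On $L[T,U,V]$, it deletes every monomial having an odd exponent.

The map $\pi$ is $E$-linear, and $E$ contains all squares. Hence $\pi(f/w)=\pi(fw)/w^2$, and $\pi$ preserves $F$ and $F[T]$. On Laurent expansions at $T=0$ we have
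$$\pi\Big(\sum_j f_jT^j\Big)=\sum_j\pi(f_{2j})T^{2j},$$
because both sides agree on $F[T]$ and commute with multiplication by squares.

Consider the additive group
$$\mathcal H=\{h\in F(T):\pi(h)=h^2\}.$$
It has three properties.

- **(H1)** If $f\ne0$, then $\pi(f)/f\in\mathcal H$. Indeed, $\pi(\pi(f)f/f^2)=\pi(f)^2/f^2$.
- **(H2)** $\mathcal H\cap F[T]\subset F$, by comparing degrees.
- **(H3)** If $h=\sum h_jT^j\in\mathcal H$, then $h_j^2=\pi(h_{2j})$ for all $j$.

In this section, $f\equiv f'$ means $f-f'\in F[T]$. For
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(F[T]),\qquad a\ne0,$$
put $\Lambda(g)=\pi(ab)\,c/a$. Since $c$ is inverse to $b$ modulo $a$, the class of $\Lambda(g)$ modulo $F[T]$ depends only on $(a,b)$. Denote this class by $\Lambda(a,b)$.

**Lemma 2.1.** *There is $h\in\mathcal H$ with $h\equiv\Lambda(g)$.*

*Proof.* Replacing $b$ by $b+ta$, with $t\in F[T]$, changes $\pi(ab)$ by $a^2\pi(t)$. So $\Lambda(a,b+ta)\equiv\Lambda(a,b)$. Also $\Lambda(a,0)\equiv0$. If $b\ne0$, then
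$$\Lambda(a,b)+\Lambda(b,a)\equiv\pi(ab)\Big(\frac ca+\frac db\Big)=\frac{\pi(ab)}{ab}\in\mathcal H. \tag{2}$$
Now apply the Euclidean algorithm. ∎

For a ring $S$, put
$$\Gamma(S)=\{g\in\mathrm{SL}_2(S[T]):g(0)=1\}.$$
If $g\in\Gamma(F)$, the element $h$ of Lemma 2.1 is regular at $T=0$. By (H2), it is unique up to an element of $F$. We can therefore define
$$\theta(g)=\text{the coefficient of }T\text{ in }h.$$

**Lemma 2.2.** *The map $\theta:\Gamma(F)\to(F,+)$ is a homomorphism.*

*Proof.* Let $g''=gg'$, with entries marked accordingly. From $g=g''g'^{-1}$ we get $a=a''d'+b''c'$ and $b=a''b'+b''a'$. Hence
$$\pi(a''b'')=\pi(ab)+b''^2\pi(a'c')+a''^2\pi(b'd').$$
Since $b''c''=1+a''d''$, this gives
$$\Lambda(g'')\equiv\pi(ab)\frac{c''}{a''}+\pi(a'c')\frac{b''}{a''}.$$
Similarly, $a'c'=a'^2c'd'+c'^2a'b'$ gives $\Lambda(g')\equiv\pi(a'c')\,b'/a'$.

Put $x=b/a$ and $x'=c'/a'$. Using $ac''+ca''=c'$ and $a'b''+b'a''=b$, we obtain
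$$\Lambda(g'')+\Lambda(g)+\Lambda(g')\equiv\frac{\pi(ab)c'}{aa''}+\frac{\pi(a'c')b}{a'a''}=\frac{\pi(x)x'+x\pi(x')}{1+xx'}.$$
Call the last expression $h$. If $x=0$, then $h=0$. Otherwise,
$$h=\frac{\pi(x)}x+\frac{\pi(x+x^2x')}{x+x^2x'}\in\mathcal H.$$
All of $x,x',\pi(x),\pi(x')$ vanish at $T=0$, so the coefficient of $T$ in $h$ is zero. ∎

**Lemma 2.3.** *If $g\in\Gamma(F)$ has first row $(1+\alpha T,\beta T)$, with $\alpha\in F$ and $\beta\in F^\times$, then $\theta(g)=\pi(\alpha\beta)/\beta$.*

*Proof.* Here $\pi(ab)=\pi(\alpha\beta)T^2$ is divisible by $b$, so $\Lambda(b,a)\equiv0$. By (2), we may take
$$h=\frac{\pi(ab)}{ab}=\frac{\pi(\alpha\beta)\,T}{\beta(1+\alpha T)}.\qquad ∎$$

**Lemma 2.4 (specialisation).** *Let $S$ be an integrally closed domain with fraction field $F$ and $\pi(S)\subset S$. Let $L'$ be a field of characteristic two, and let $\varphi:S\to L'(U,V)$ be a ring homomorphism commuting with $\pi$. Then, for $g\in\Gamma(S)$,*
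$$\theta(g)\in S\qquad\text{and}\qquad\varphi(\theta(g))=\theta(\varphi g).$$

*Proof.* Since $a(0)=1$, we have $\Lambda(g)\in S[[T]]$, and $\Lambda(\varphi g)$ is obtained by applying $\varphi$ to its coefficients. Choose $h$ and $h'$ for $g$ and $\varphi g$ as in Lemma 2.1. They differ from these two series by polynomials. So, for all large $j$,
$$h_j\in S\quad\text{and}\quad\varphi(h_j)=h'_j. \tag{3}$$

Suppose (3) holds for $2j$. By (H3), $h_j^2=\pi(h_{2j})\in S$, so $h_j\in S$. Moreover,
$$\varphi(h_j)^2=\pi(h'_{2j})=(h'_j)^2.$$
Square roots are unique in characteristic two, so (3) holds for $j$. Descend from a large power of two to $j=1$. ∎

## 3. A criterion for non-freeness

Put
$$K=\mathbb F_2(u,Y),\qquad y=Y(Y+u^2),\qquad \mathcal O=\mathbb F_2[u,U,V]_{(u)}.$$
Define $\varphi_0,\varphi_1:\mathbb F_2[u,Y,U,V]\to\mathcal O$ by fixing $u,U,V$ and setting
$$\varphi_0(Y)=0,\qquad\varphi_1(Y)=u^2.$$
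We apply §2 with $L=K$ and $L'=\mathbb F_2(u)$.

### Two matrices

Let $C=\mathbb F_2[u,Y,U,V]/(y)$. The map $(\varphi_0,\varphi_1)$ identifies $C$ with the ring of pairs of elements of $\mathbb F_2[u,U,V]$ that are congruent modulo $u^2$.

For $m\in\{1,U,V,UV\}$, put $b_m=(u^2,u^2m)\,T\in C[T]$. Put also $f=uUVT$ and $f'=uUT$. Define
$$g_m=\begin{pmatrix}1+f&b_m\\ f^4/b_m&(1+f)^3\end{pmatrix},\qquad M=g_1\,g_{UV}\,(g_Ug_V)^{-1},$$
$$M'=\begin{pmatrix}1+f'&b_U\\ f'^4/b_U&(1+f')^3\end{pmatrix}.$$
The quotients lie in $C[T]$, because both of their components are polynomials divisible by $u^2$. All these matrices belong to $\Gamma(C)$. The matrix $M'$ does not involve $V$.

We recall two standard facts [La, Chapter VI]. Over any commutative ring, the elementary group $E_3$ is normal in $\mathrm{SL}_3$. For $g\in\mathrm{SL}_2$, the class $[a,b]$ of $g\oplus1$ in $\mathrm{SL}_3/E_3$ depends only on the first row $(a,b)$ of $g$, and satisfies Mennicke's relation
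$$[a,b][a,b']=[a,bb'].$$
Since $b_1b_{UV}=b_Ub_V$, it follows that
$$M\oplus1\in E_3(C[T]). \tag{4}$$

By Lemma 2.3,
$$\theta(\varphi_0g_m)=u\,\pi(UV)=0,\qquad\theta(\varphi_1g_m)=u\,\pi(UVm)/m.$$
The latter is $uUV$ if $m=UV$, and zero otherwise. Lemma 2.2, and the same computation for $M'$, give
$$\theta(\varphi_1M)-\theta(\varphi_0M)=uUV,\qquad \theta(\varphi_1M')-\theta(\varphi_0M')=uU. \tag{5}$$
Neither difference lies in $u^2\mathcal O$.

### Patching

**Proposition 3.1.** *Let $S$ be an integrally closed domain with*
$$\mathbb F_2[u,Y,U,V]\subset S\subset K(U,V),\qquad\pi(S)\subset S.$$
*Let $J$ be an ideal of $S$ containing $y$, and let $S_0$ be a subring of $S$ containing $J$. Suppose that $\varphi_0,\varphi_1$ extend to homomorphisms $S\to\mathcal O$ that commute with $\pi$, vanish on $J$, agree on $S_0$, and are congruent modulo $u^2\mathcal O$.*

*Then patching free modules by $M$ and $M'$ gives non-free projective $S_0[T]$-modules $P$ and $P'$ of rank two. The modules $P\oplus S_0[T]$ and $\bigwedge^2P'$ are free.*

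*Proof.* We have a Milnor square
$$\begin{array}{ccc}S_0[T]&\longrightarrow&S[T]\\ \downarrow&&\downarrow\\ (S_0/J)[T]&\longrightarrow&(S/J)[T].\end{array}$$
By Milnor patching [Mi, §2], a matrix $N\in\mathrm{GL}_n((S/J)[T])$ defines a projective $S_0[T]$-module of rank $n$. The construction is compatible with direct sums and exterior powers. The module is free if and only if
$$N=\overline G\,G_0\quad\text{for some }G\in\mathrm{GL}_n(S[T]),\ G_0\in\mathrm{GL}_n((S_0/J)[T]).$$

Apply this to the images of $M$ and $M'$ under $C\to S/J$. Elementary matrices lift to $S[T]$, so (4) shows that $P\oplus S_0[T]$ is free. Since $\det M'=1$, the module $\bigwedge^2P'$ is free.

Suppose that $N\in\{M,M'\}$ has a factorisation as above. Since $N(0)=1$, we may replace $G$ by $GG(0)^{-1}$ and $G_0$ by $G_0(0)^{-1}G_0$. Then $G(0)=1$. Since $S$ is a domain, $\det G$ is constant, so $G\in\Gamma(S)$.

The matrices $\varphi_0G_0$ and $\varphi_1G_0$ are equal; call them $G_1$. We have $\varphi_iN=(\varphi_iG)G_1$, so $G_1\in\Gamma(\mathcal O)$. Lemmas 2.2 and 2.4 give
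$$\theta(\varphi_1N)-\theta(\varphi_0N)=\varphi_1(\theta(G))-\varphi_0(\theta(G))\in u^2\mathcal O.$$
This contradicts (5). ∎

### Proof of Theorem B

Let $k=\mathbb F_2(U,V)$ and $S=k[u,Y]_{(u,Y)}$. This is a localisation of $\mathbb F_2[u,Y,U,V]$. Both $\varphi_i$ extend to $S$ and remain congruent modulo $u^2$. The formula $\pi(f/w)=\pi(fw)/w^2$ shows that $\pi$ preserves $S$ and commutes with the $\varphi_i$.

The ring $k[u,Y]$ is free over $k[u,y]$ with basis $1,Y$. Hence, with $z=yY$,
$$k[u]+y\,k[u,Y]=k[u,y]\oplus z\,k[u,y]\cong k[u,y,z]/(z^2+u^2yz+y^3).$$
The only prime of the finite extension $k[u,Y]$ above $(u,y,z)$ is $(u,Y)$. So $S=R_2[Y]$ and $yS\subset R_2$. The maps $\varphi_i$ vanish on $yS$ and agree on $R_2$. Apply Proposition 3.1 with $S_0=R_2$ and $J=yS$. ∎

## 4. The one-dimensional ring

We now enlarge $\mathbb F_2[u,Y]$ inside $K$ so that every nonzero element divides a power of $y$, while $\varphi_0$ and $\varphi_1$ remain congruent modulo $u^2$.

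Put $s=Y/(Y+u^2)$. Then $K=\mathbb F_2(u)(s)$ and
$$Y=\frac{u^2s}{1+s},\qquad y=\frac{u^4s}{(1+s)^2}.$$
The substitutions $Y=0$ and $Y=u^2$ become evaluation at $s=0$ and $s=\infty$.

Let $\Omega$ be an algebraic closure of $\mathbb F_2(u)$. Extend the $u$-adic valuation to $v:\Omega\to\mathbb Q\cup\{\infty\}$, with $v(u)=1$. For $\alpha\in\Omega$ and $\rho\in\mathbb R$, the Gauss valuation $\xi_{\alpha,\rho}$ of $\Omega(s)$ is defined by
$$\xi_{\alpha,\rho}\Big(\sum_i c_i(s-\alpha)^i\Big)=\min_i\,\bigl(v(c_i)+i\rho\bigr).$$
For $z=c\prod_\beta(s-\beta)^{n_\beta}$, with $c\in\Omega^\times$ and $n_\beta\in\mathbb Z$, we have
$$\xi_{\alpha,\rho}(z)=v(c)+\sum_\beta n_\beta\min\{\rho,\,v(\alpha-\beta)\}. \tag{6}$$

Define
$$\Sigma=\{\xi_{\alpha,\rho}:\alpha\in\Omega^\times,\ v(\alpha)\le\rho\le v(\alpha)+\tfrac32\},$$
$$B=\{z\in K:\xi(z)\ge0\text{ for all }\xi\in\Sigma\}.$$
The ring $B$ is an intersection of valuation rings, so it is integrally closed. It contains $O=\mathbb F_2[u]_{(u)}$. By (6), $\xi_{\alpha,v(\alpha)}=\xi_{0,v(\alpha)}$. Thus $\xi_{0,r}\in\Sigma$ for every $r\in\mathbb Q$.

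**Lemma 4.1.** *We have $Y\in B$, and $\xi(y)\ge1$ for all $\xi\in\Sigma$. For each $x\in K^\times$ there is $N\ge0$ with $y^N/x\in B$.*

*Proof.* Let $\xi=\xi_{\alpha,\rho}\in\Sigma$ and $r=v(\alpha)$. Then $\xi(s)=r$. If $r\ne0$, then $\xi(1+s)=\min\{0,r\}$. If $r=0$, then $0\le\xi(1+s)\le\frac32$. In all cases,
$$\xi(Y)\ge\tfrac12,\qquad\xi(y)\ge1+|r|.$$
For fixed $\beta\in\Omega$ we have
$$\min\{r,v(\beta)\}\le\xi(s-\beta)\le r+\tfrac32.$$
By (6), there is an integer $N$, depending only on $x$, with $|\xi(x)|\le N(1+|r|)$ for all $\xi\in\Sigma$. Then $y^N/x\in B$. ∎

The next lemma shows that the congruence survives. Its proof is a slope argument of the kind familiar on the Berkovich line [BR].

**Lemma 4.2.** *Every $z\in B$ is regular at $s=0$ and $s=\infty$, with $z(0),z(\infty)\in O$. Moreover,*
$$\xi_{0,r}(z-z(0))\ge\tfrac32\quad(r\in\mathbb Q),\qquad z(0)\equiv z(\infty)\pmod{u^2O}.$$

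*Proof.* Assume $z\ne0$, factor it as in (6), and put
$$\delta(r)=\xi_{0,r}(z)=v(c)+\sum_\beta n_\beta\min\{r,v(\beta)\}.$$
This function is continuous, nonnegative and piecewise affine, with finitely many breakpoints. Its slope is $\operatorname{ord}_0z$ for $r\gg0$ and $-\operatorname{ord}_\infty z$ for $r\ll0$. Thus $z$ is regular at $0$ and $\infty$, and
$$\lim_{r\to+\infty}\delta(r)=v(z(0)),\qquad\lim_{r\to-\infty}\delta(r)=v(z(\infty)).$$
In particular, both values lie in $O$.

Replace $z$ by $z-z(0)\in B$, and again assume $z\ne0$. It suffices to prove $\delta\ge\frac32$. Indeed, this gives $v(z(\infty))\ge\frac32$, and $v$ is integer-valued on $O\setminus\{0\}$.

Now $\delta(r)\to+\infty$ as $r\to+\infty$, and $\delta$ is nonincreasing for $r\ll0$. So there is a largest point $r_0$ at which $\delta$ attains its minimum. The right and left slopes there satisfy
$$\sum_{v(\beta)>r_0}n_\beta>0,\qquad\sum_{v(\beta)\ge r_0}n_\beta\le0.$$
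Let $Z_0$ be the set of zeros and poles $\beta$ with $v(\beta)=r_0$. Subtracting gives $\sum_{\beta\in Z_0}n_\beta\le-1$. In particular, $r_0$ is rational.

Choose an integer $N\ge1$ such that, with $\varepsilon=3/(2N)$,
$$v(\beta-\beta')\in r_0+\varepsilon\mathbb Z\quad\text{for all distinct }\beta,\beta'\in Z_0.$$
We choose sets $Z_0\supset Z_1\supset\dots\supset Z_N$ inductively. Partition $Z_{j-1}$ by the equivalence relation $v(\beta-\beta')\ge r_0+j\varepsilon$. The total multiplicity is a negative integer, so some class $Z_j$ satisfies $\sum_{\beta\in Z_j}n_\beta\le-1$.

Pick $\alpha\in Z_N$. A zero or pole $\beta\notin Z_0$ has $v(\alpha-\beta)\le r_0$. So, by (6), on the interval from $r_0+(j-1)\varepsilon$ to $r_0+j\varepsilon$, the function $\rho\mapsto\xi_{\alpha,\rho}(z)$ has slope $\sum_{\beta\in Z_j}n_\beta\le-1$. Since $\xi_{\alpha,r_0+3/2}\in\Sigma$,
$$0\le\xi_{\alpha,r_0+3/2}(z)\le\delta(r_0)-\tfrac32.\qquad ∎$$

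Let $J$ be the radical of $yB$ in $B$, and define
$$R=\mathbb F_2+J.$$

**Lemma 4.3.** *The ring $R$ is an integrally closed local domain of Krull dimension one.*

*Proof.* Every $z\in J$ has $\xi(z)>0$ for all $\xi\in\Sigma$. Hence $1+z$ is a unit of $B$, with inverse $1+z/(1+z)\in1+J$. So $R$ is a local domain with maximal ideal $J\ne0$. Its fraction field is $K$, because $yB\subset R$.

We verify the identities (1). If $x_1=0$, take $m_1=1$. If $x_2$ is a unit, take $a_2=-x_2^{-1}$ and $a_1=0$. Otherwise $x_1\ne0$ and $x_2^n\in yB$ for some $n$. Choose $N$ with $y^N/x_1\in B$. Then
$$a_1=-x_2^{\,n(N+1)}/x_1\in yB\subset R,$$
and (1) holds with $m_1=0$, $m_2=n(N+1)$ and $a_2=0$. Thus $\dim R=1$.

Finally, let $z\in K$ be integral over $R$. Then $z\in B$. After subtracting $0$ or $1$, we may assume $z(0)\in uO$, and we may assume $z\neq0$. By Lemma 4.2, $\xi_{0,r}(z)>0$ for all $r\in\mathbb Q$. Reducing an integral equation modulo $J$ gives
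$$z^nQ(z)\in J\quad\text{for some }n\ge0\text{ and }Q\in\mathbb F_2[X]\text{ with }Q(0)=1.$$
For each $\xi\in\Sigma$, exactly one of $\xi(z)$ and $\xi(Q(z))$ is therefore positive.

For fixed $\alpha\in\Omega^\times$, both are continuous functions of $\rho\in[v(\alpha),v(\alpha)+\frac32]$. The first is positive at the left endpoint, hence throughout the interval by connectedness. So $Q(z)$ is a unit of $B$. It follows that $z^n\in J$, and hence $z\in J$. ∎

### Proof of Theorem A

The ring $R\subset K$ is countable. By Lemma 4.2, evaluation at $s=0$ and at $s=\infty$ gives two homomorphisms $B\to O$ that are congruent modulo $u^2$. They kill $y$, hence $J$, and so they agree on $R$.

Extend them coefficientwise to $S=B[U,V]$. These extensions commute with $\pi$ and restrict to the maps $\varphi_0,\varphi_1$ of §3. The ring $S$ is integrally closed and stable under $\pi$. Proposition 3.1 therefore applies, with subring $S_0=R[U,V]$ and ideal $J[U,V]$. The module $P$ proves part (1).

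Since $M'$ does not involve $V$, patching by $M'$ already defines a rank-two projective $R[T,U]$-module $P''$ with trivial determinant. Its extension to $R[T,U,V]$ is $P'$, so it is not free. If $P''\cong R[T,U]\oplus I$, then $I\cong\bigwedge^2P''$ would be free, and so would $P''$. This proves part (2). ∎

## 5. All positive characteristics: proof of Theorem C

Write $x=(x_1,\dots,x_r)$. The rows in Theorem C are unimodular because $q^2\in(x)$.

Suppose first that $r!\ne0$ in $k$. Suslin's theorem [S1] states that $(a_0^{r!},a_1,\dots,a_r)$ is completable whenever $(a_0,\dots,a_r)$ is unimodular. Since
$$1+q\equiv(1+q/r!)^{r!}\pmod{(x)},$$
the row $(1+q,x)$ is completable.

For the converse, put $D=k[q]/(q^2)$. We show that a completion of the row makes $1+q$ an $r!$-th power in the group $1+qk\subset D^\times$.

### Standard facts

We write $K$-groups additively. We use homotopy invariance for affine-space bundles over regular schemes and the projective bundle theorem [Q1, §§7–8]. We also use Mayer–Vietoris and Tor-independent base change [TT, 8.1 and 3.18], together with the following two facts.

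**(K1)** For quasi-projective $k$-schemes there are operations $\lambda^i$, $i\ge1$, on $K_1$ that are additive and commute with pullback ([Gr], [Le], [So]). They have these properties.

- For an invertible $n\times n$ matrix $g$, the class $\lambda^i[g]$ is obtained by evaluating the virtual representation $\lambda^i(\mathrm{std}-n)$ of $\mathrm{GL}_n$ at $g$.
- On $K_1$, the Adams operations are $\psi^i=(-1)^{i-1}i\lambda^i$. They respect the product $K_1\times K_0\to K_1$, and $\psi^i[t]=i[t]$ for a unit $t$.

**(K2)** Let $x$ be a regular sequence in a ring $A$, and let $a\in A$ be a unit modulo $(x)$. The transfer $K_1(A/(x))\to K_1(A)$ sends $[a]$ to the torsion of the self-equivalence $a$ of the Koszul resolution of $A/(x)$; see [Ge] for this torsion. Up to sign, and modulo $[-1]$, it is the Whitehead torsion of the mapping cone. That cone is the Koszul complex of $(a,x)$.

### Step 1. A homomorphism to $1+qk$

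Define
$$X=\Big\{x_0q^2=\sum_{i=1}^rx_iw_i\Big\}\subset\mathbb P^r_k\times\mathbb A_k^{r+1},$$
with homogeneous coordinates $x_0,\dots,x_r$ and affine coordinates $q,w_1,\dots,w_r$. The open subset $x_0\ne0$ is $\operatorname{Spec}A$. There are closed immersions
$$j:\mathbb P^r_k\to X\quad(q=w=0),\qquad\iota:\mathbb P^r_D\to X\quad(q^2=w=0).$$
Put $o=[1:0:\dots:0]$, $Z=\{x_1=\dots=x_r=0\}\subset\operatorname{Spec}A$, and $W=X\setminus Z$.

Where $x_i\ne0$, with $i\geq1$, the equation can be solved for $w_i$. So $W\to\mathbb P^r_k\setminus\{o\}$ is an affine-space bundle with section $j$. Hence $j^*$ induces equivalences
$$K(W)\simeq K(\mathbb P^r_k\setminus\{o\}),\qquad K(W\cap\operatorname{Spec}A)\simeq K(\mathbb A^r_k\setminus\{0\}).$$

Compare the Mayer–Vietoris squares for $X=\operatorname{Spec}A\cup W$ and $\mathbb P^r_k=\mathbb A^r_k\cup(\mathbb P^r_k\setminus\{o\})$. The fibres of $K(X)\to K(\mathbb P_k^r)$ and $K(A)\to K(k[x])$ are then equivalent. Both maps are split by the projection. Thus restriction is an isomorphism
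$$\ker\bigl(K_1(X)\to K_1(\mathbb P^r_k)\bigr)\ \xrightarrow{\ \sim\ }\ \mathcal N:=\ker\bigl(K_1(A)\to K_1(k[x])\bigr).$$
Write $\bar\kappa$ for the element corresponding to $\kappa\in\mathcal N$. Since $K_1(k[x])=k^\times$, we have $K_1(A)=k^\times\oplus\mathcal N$, and matrices of determinant one have class in $\mathcal N$.

As $j^*\bar\kappa=0$, we have $\bar\kappa|_W=0$. In particular, $\iota^*\bar\kappa$ vanishes on the hyperplane $x_0=0$ of $\mathbb P^r_D$.

Put $\zeta=1-[\mathcal O_{\mathbb P^r}(-1)]$, so that $\zeta^{r+1}=0$. The projective bundle theorem gives
$$K_1(\mathbb P^r_D)=\bigoplus_{i=0}^rK_1(D)\,\zeta^i,\qquad K_1(D)=D^\times.$$
Restriction to the hyperplane has kernel $K_1(D)\zeta^r$. We can therefore define a homomorphism
$$\nu:\mathcal N\to1+qk\qquad\text{by}\qquad\iota^*\bar\kappa=[\nu(\kappa)]\,\zeta^r.$$
Its values are $1$ modulo $q$ because $j^*\bar\kappa=0$.

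### Step 2. The factorial

On $K_1$, consider the operation
$$\gamma=\gamma^{r+1}=\sum_{i=1}^{r+1}\binom r{i-1}\lambda^i.$$
We claim that
$$\nu(\gamma\kappa)=\nu(\kappa)^{(-1)^rr!}\qquad(\kappa\in\mathcal N). \tag{7}$$

First work on $\mathbb P^r$ over $k[t,t^{-1}]$. Since $\psi^i\zeta=1-(1-\zeta)^i$ and $\zeta^{r+1}=0$,
$$\psi^i([t]\zeta^r)=i^{r+1}[t]\zeta^r.$$
The kernel of evaluation at $t=1$ on $K_1$ is the torsion-free group $\bigoplus_{l=0}^r\mathbb Z\,[t]\zeta^l$. It is stable under $\lambda^i$. We may therefore divide by $i$ to get
$$\lambda^i([t]\zeta^r)=(-1)^{i-1}i^r[t]\zeta^r.$$
Since $\sum_{l=0}^r(-1)^l\binom rl(l+1)^r=(-1)^rr!$, it follows that
$$\gamma([t]\zeta^r)=(-1)^rr!\,[t]\zeta^r.$$
Pull this identity back along $t\mapsto\nu(\kappa)\in D^\times$. Naturality gives $\overline{\gamma\kappa}=\gamma\bar\kappa$, and (7) follows.

### Step 3. The class of the row

The ring $A$ is a hypersurface of dimension $2r$, and $A/(x)=D[w]$ has dimension $r$. So $x$ is a regular sequence in $A$. Let $\tau\in K_1(X)$ be the pushforward of $[1+q]\in K_1(Z)$.

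The sequence $x$ is also regular in $k[x]$ and $D[x]$. Thus both $j$ and $\iota$ are Tor-independent of $Z\to X$. The structure sheaf of $o$ has class $\zeta^r$, so base change and the projection formula give
$$j^*\tau=0,\qquad\iota^*\tau=[1+q]\,\zeta^r.$$
Hence $\tau_A=\tau|_{\operatorname{Spec}A}$ lies in $\mathcal N$, and
$$\nu(\tau_A)=1+q. \tag{8}$$

Suppose that $(1+q,x)$ is the first row of $g\in\mathrm{GL}_{r+1}(A)$. After rescaling the last row, we may assume $\det g=1$.

The maps $\bigwedge^ig$ form an isomorphism from the Koszul complex of $(1+q,x)$ to that of $(1,0,\dots,0)$. The latter has trivial torsion modulo $k^\times$. By (K2),
$$\tau_A=\pm\sum_{i=0}^{r+1}(-1)^i\bigl[{\textstyle\bigwedge^i}g\bigr].$$
This holds modulo $k^\times$, and hence exactly, because both sides lie in $\mathcal N$.

In the representation ring of $\mathrm{GL}_{r+1}$,
$$\gamma^{r+1}\bigl(\mathrm{std}-(r+1)\bigr)=\lambda^{r+1}(\mathrm{std}-1)=\sum_{i=0}^{r+1}(-1)^{r+1-i}{\textstyle\bigwedge^i}\mathrm{std}.$$
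So $\tau_A=\pm\gamma[g]$ by (K1). Equations (7) and (8) now give
$$1+q=\nu([g])^{\pm r!}.$$
Since $1+qk\cong(k,+)$, this forces $r!\ne0$ in $k$.

### Step 4. The local statement

Assume $r!=0$ in $k$, and let $P$ be the kernel of $(1+qT,x)$ over $A[T]$. Then $P/TP$ is free. By Step 3, $P/(T-1)P$ is not free. Thus $P$ is not extended from $A$. By Quillen's patching theorem [Q2], $P_{\mathfrak n}$ is not free over $A_{\mathfrak n}[T]$ for some maximal ideal $\mathfrak n$ of $A$.

If $\mathfrak n\ne\mathfrak m$, then some $x_i$ or $w_i$ lies outside $\mathfrak n$, so $A_{\mathfrak n}$ is regular. Lindel's theorem [Li] states that projective modules are free over a polynomial ring whose base is a regular local ring essentially of finite type over a field. Therefore $\mathfrak n=\mathfrak m$. ∎

## 6. What remains open

For $n\ge1$, consider the statement that all stably free $R[X_1,\dots,X_n]$-modules are free for every local ring $R$ of dimension at most $d$.

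| | $n=1$ | $n=2$ | $n\ge3$ |
|---|---|---|---|
| $d=0$ | true [BC] | true [BC] | true [BC] |
| $d=1$ | true [Y1] | not decided here | false (Theorem A) |
| $d\ge2$ | false (Theorem B) | false (Theorem B) | false (Theorem B) |

Non-freeness persists when variables are added, since they can be set to zero. The only undecided pair is $(d,n)=(1,2)$. We also do not decide Suslin's question when $r!$ is invertible.
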